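\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\px}{\partial_x}
\newcommand{\pt}{\partial_t}
\newcommand{\ep}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\les}{\lesssim}
\newcommand{\cR}{\mathcal R}
\newcommand{\norm}[1]{\|#1\|}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Periodic gKdV below $H^{1/2}$]{The periodic generalized KdV equations below $H^{1/2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $\pt u+\px^3u=\px F(u)$ on the circle, where $F$ is a polynomial of degree $p\ge4$. The Cauchy theory of this equation in Sobolev spaces has been confined to $s\ge\frac12$. We prove a priori bounds and existence of solutions for all data in $H^s(\T)$ with $\max\{\frac13,\frac12-\frac1{p-1}\}<s<\frac12$, and we show that the flow extends continuously to a dense $G_\delta$ set of such data. The proof combines estimates on frequency-dependent time intervals with a corrected energy.

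For the quartic equation we find the exact threshold for a priori bounds. They hold globally in time, for large data, when $\frac13<s<\frac12$. When $0<s<\frac13$, arbitrarily small smooth data become arbitrarily large in $H^s$ in arbitrarily short time.
\end{abstract}

\subjclass[2020]{35Q53}
\keywords{generalized KdV equation, a priori bounds, short-time estimates, norm inflation}
\maketitle
\tableofcontents

\section{Introduction}

This paper is about the periodic generalized KdV equation
\begin{equation}\label{eq:gkdv}
\begin{cases}
\pt u+\px^3u=\px F(u),\qquad x\in\T=\R/2\pi\Z,\quad t\in\R,\\
u(0,x)=u_0(x),\qquad u_0\in H^s(\T),
\end{cases}
\end{equation}
where $u$ is real and $F$ is a real polynomial of degree at most $p$, with $p\ge4$. Smooth solutions conserve the mass $\int u^2$ and the Hamiltonian $\int\frac12u_x^2+\Phi(u)$, where $\Phi'=F$. For $F(u)=u^2$ and $F(u)=\pm u^3$ the equation is completely integrable, and solutions are known at much lower regularity; see \cite{Bou,KaTo,Mol,Sch}. No such structure is available from degree four on.

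After the work of Bourgain \cite{Bou} and Staffilani \cite{St} in $H^1$, Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT1} proved local well-posedness for $s\ge\frac12$. They also showed that the flow is not analytic for $s<\frac12$, so that their iteration cannot be pushed further. Bao and Wu \cite{BW} proved that the quartic equation is globally well-posed for $s\ge\frac12$. The results that go outside $H^{1/2}$ concern special data: samples of the Gibbs measure \cite{Ri,ORT}, or Fourier--Lebesgue spaces \cite{CK} which contain no $H^s$ with $s<\frac12$. To our knowledge it has been open, for every $F$ of degree at least four and every $s<\frac12$, whether general data in $H^s(\T)$ have solutions, and whether smooth solutions obey an a priori bound in $H^s(\T)$. By contrast, the quartic equation on the line is locally well-posed for $s>-\frac16$ \cite{Gr}.

Our first result answers both questions. We write $S(u_0)$ for the smooth solution with data $u_0\in H^\infty$.

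\begin{theorem}\label{thm:main}
Let
\[
s_p:=\max\Big\{\frac13,\ \frac12-\frac1{p-1}\Big\}<s<\frac12,
\]
let $R\ge1$, and let $B_R$ be the open ball of radius $R$ in $H^s(\T)$. There is $T=T(R)>0$ with the following properties.

(a) If $u_0\in B_R\cap H^\infty$, then $S(u_0)$ exists on $[-T,T]$ and
\[
\sup_{|t|\le T}\norm{S(u_0)(t)}_{H^s}\les R.
\]

(b) Let $u_0\in B_R$, and let $u_{0,k}\in B_R\cap H^\infty$ converge to $u_0$ in $H^s$. Then a subsequence of $S(u_{0,k})$ converges in $C([-T,T];H^s)\cap L^{2p}([-T,T]\times\T)$ to a distributional solution of \eqref{eq:gkdv}.

(c) There is a dense $G_\delta$ set $\mathcal G\subset B_R$, containing $B_R\cap H^\infty$, such that $S$ extends to a continuous map $\mathcal G\to C([-T,T];H^s)$.
\end{theorem}

Note that $s_p=\frac13$ for $4\le p\le7$. For the quartic equation the bounds are global, and the exponent $\frac13$ is the true threshold.

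\begin{theorem}\label{thm:quartic}
Let $F(u)=u^4$.

(a) Let $\frac13<s<\frac12$. Then Theorem \ref{thm:main} holds for all $R$ and all $T$, with the bound in part (a) replaced by
\begin{equation}\label{eq:growth}
\sup_{|t|\le T}\norm{S(u_0)(t)}_{H^s}\le C(R,\ep)\,(1+T)^{\frac{s(1-s)}{3s-1}+\ep},\qquad \ep>0.
\end{equation}
In particular, every $u_0\in H^s(\T)$ has a solution in $C(\R;H^s)$.

(b) Let $0<s<\frac13$. For every $\ep>0$ there are a smooth solution $u$ of mean zero and a time $0<t<\ep$ such that
\[
\norm{u(0)}_{H^s}<\ep,\qquad \norm{u(t)}_{H^s}>\ep^{-1}.
\]
\end{theorem}

Part (a) holds for every $F$ of degree at most four, with the same proof. Part (b) shows that the periodic quartic equation is ill-posed in Hadamard's sense at positive regularity, although the mass is conserved and the scaling exponent is $-\frac16$. We do not prove uniqueness or continuous dependence at \emph{every} datum when $s_p<s<\frac12$. We also leave open the endpoint $s=\frac13$, and the optimality of $s_p$ for $p\ge5$.

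Our starting point is the strategy of Guo, Kwak and Kwon \cite{GKK} for the fifth-order KdV equation. One proves dispersive estimates at frequency $N$ only on time intervals so short that the derivative in the nonlinearity is harmless. One then passes from one interval to the next by a separate energy estimate. This method goes back to Ionescu, Kenig and Tataru \cite{IKT}; see also \cite{BGT,KoTz,CCT,KoTa,KP}.

In our problem the right length is about $N^{-1}$. On this time scale, the decoupling theorem of Bourgain and Demeter \cite{BD} gives an $L^6$ estimate that can be summed over the intervals with only an $N^\ep$ loss. Decoupling has been combined with short times before, in the study of KP equations \cite{HST,KSS}. We choose the intervals according to the solution, in the spirit of \cite{Tat}. This is what makes the estimates strong enough for large data and long times.

As in \cite{GKK}, the short-time estimates alone do not close the energy estimate. The remedy there is a weight on large modulations. Here we correct the energy instead, as in \cite{Kato,KP}. We measure the solution at frequency $\ka$ by a quadratic form built from the resolvent $(\ka^2-\px^2)^{-1}$, a device familiar from integrable equations \cite{KVZ}. We then find an explicit correction after which the main error has five factors that vanish at low frequency. Its size relative to the energy is $\ka^{1-3s}$.

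This error is caused by five-wave resonances such as
\[
1+5+9=7+8,\qquad 1^3+5^3+9^3=7^3+8^3.
\]
At frequency $N$ and amplitude $N^{-s}$ they act in time $N^{3s-1}$. To prove Theorem \ref{thm:quartic}(b) we arrange many such resonances in a network. The product structure of the network is modelled on the generations in \cite{CKSTT2}, and the use of small seeds to delay transitions appears there and in \cite{Tao}. For norm inflation for KdV in negative Sobolev spaces, see \cite{Car}.

Section \ref{sec:not} fixes the notation. Sections \ref{sec:short} and \ref{sec:energy} contain the short-time estimates and the energy estimates. Section \ref{sec:main} proves the positive results, and Section \ref{sec:infl} proves norm inflation. Three standard arguments are given in the appendix.

\section{Notation and definitions}\label{sec:not}

We write $A\les B$ if $A\le CB$, where $C$ may depend on $F$, $s$ and the other fixed exponents. Integrals without a domain are over $\T$. We normalize $\norm f_{H^s}^2=2\pi\sum(1+n^2)^s|\hat f(n)|^2$, and $\dot H^s$ has the weight $|n|^{2s}$. For an interval $I$, $L^q_I$ stands for $L^q(I\times\T)$.

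The letters $M,N,\ka$ denote elements of $\{1,2,4,\dots\}$. We use a smooth Littlewood--Paley decomposition $u=\sum_Nu_N$, $u_N=P_Nu$. Here $u_1$ has frequencies $|n|\le2$, and $u_N$ has frequencies $N/2\le|n|\le2N$ for $N\ge2$.

Given $\ka$, let $D=\ka^{-1}\px$ and $\cR=(1-D^2)^{-1}$. The operator $\cR$ is convolution with the periodization of $\frac\ka2e^{-\ka|x|}$. Hence $\cR$, $D\cR$ and $D^2\cR=\cR-1$ have norm at most $2$ on every $L^q(\T)$. We set
\begin{equation}\label{eq:wyr}
w=\cR u,\qquad y=Dw,\qquad r=D^2w=w-u,\qquad \eta_\ka=|y|+|r|,
\end{equation}
and we measure $u$ at frequency $\ka$ by
\[
K_\ka(u)^2=\int(y^2+r^2)=\int u(u-w)=2\pi\sum_n\frac{n^2}{n^2+\ka^2}|\hat u(n)|^2.
\]
The next lemma follows from this formula and Bernstein's inequalities.

\begin{lemma}\label{lem:K}
Let $0<s<1$.

(a) The sequence $\ka K_\ka(u)$ is nondecreasing, and $K_\ka(u)\le\min\{\norm u_{L^2},\ka^{-s}\norm u_{H^s}\}$. For $\ka\ge2$ we have $\norm{u_\ka}_{L^2}\les K_\ka(u)$.

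(b) We have $\norm u_{H^s}^2\sim\norm u_{L^2}^2+\sum_\ka\ka^{2s}K_\ka(u)^2$, and
\[
\sum_{|n|\ge N}|n|^{2s}|\hat u(n)|^2\les\sum_{\ka\ge N}\ka^{2s}K_\ka(u)^2.
\]

(c) For $1\le q\le\infty$ we have $\norm{\eta_\ka}_{L^q}\les\sum_N\min\{1,N/\ka\}\norm{u_N}_{L^q}$.
\end{lemma}

Let $0<\ep<\frac12$. We call a positive sequence $\omega_N$ an \emph{$\ep$-envelope} if $N^\ep\omega_N$ is nonincreasing and $N^{1-\ep}\omega_N$ is nondecreasing. Then
\begin{equation}\label{eq:env}
\sum_M\min\{1,M/N\}\,\omega_M\les\omega_N.
\end{equation}

The following fact is classical, and its proof is recalled in the appendix.

\begin{proposition}\label{prop:smooth}
For $u_0\in H^\infty$ there is a unique maximal smooth solution. If it is bounded in $H^s$ on a bounded time interval, where $0\le s<\frac12$ and $s>\frac12-\frac2{p-1}$, then it continues beyond that interval.
\end{proposition}

\section{Short-time estimates}\label{sec:short}

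Let $\Pi_N$ be the sharp projection to $N/2\le|n|\le2N$. The linear estimate below is a known consequence of \cite{BD}; see the appendix.

\begin{lemma}\label{lem:lin}
Let $\delta>0$, $N\ge2$, and let $I=[t_0,t_1]$ have length at most $N^{-1}$. Then
\begin{align}
\norm{e^{-t\px^3}\Pi_Nf}_{L^6_I}&\les N^{\delta-\frac16}\norm f_{L^2},\label{eq:hom}\\
\Big\|\int_{t_0}^te^{-(t-t')\px^3}\Pi_Ng(t')\,dt'\Big\|_{L^6_I}&\les N^{2\delta-\frac13}\norm g_{L^{6/5}_I}.\label{eq:inhom}
\end{align}
\end{lemma}

\begin{remark}
The length $N^{-1}$ is forced from both sides. On an interval $I$, the factor $N$ from the derivative has to be absorbed by $|I|$. On the other hand, the Dirichlet kernel shows that \eqref{eq:hom} does not improve by a power of $N$ for $N^{-3}\le|I|\le N^{-1}$. Much shorter intervals would therefore cost a power of $N$ when we sum over them.
\end{remark}

\begin{proposition}\label{prop:str}
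Let $u$ be a smooth solution on a compact interval $I$ with $|I|\le1$, and put
\[
X=1+\int_I\int(1+|u|)^{\frac{3(p-1)}2}\,dx\,dt.
\]
Let $\omega_N$ be an $\ep$-envelope such that $N^\ep\norm{u_N}_{L^\infty_tL^2_x}\le\omega_N$ for all $N$. Then for $6\le q<\infty$,
\begin{equation}\label{eq:str}
\norm{u_N}_{L^q_I}\les X^{\frac1q}N^{\frac12-\frac3q}\omega_N,\qquad
\norm{u_N}_{L^q_tL^\infty_x}\les X^{\frac1q}N^{\frac12-\frac2q}\omega_N.
\end{equation}
The constants depend only on $F$, $\ep$ and $q$.
\end{proposition}

\begin{proof}
It suffices to prove $\norm{u_N}_{L^6_I}\les X^{1/6}\omega_N$. The other bounds then follow from Bernstein's inequality and interpolation with $\norm{u_N}_{L^\infty_I}\les N^{1/2}\omega_N$. The case $N=1$ is trivial, so let $N\ge2$.

For an interval $I'\subset I$ let $m(I')=\int_{I'}\int(1+|u|)^{3(p-1)/2}$. Use \eqref{eq:wyr} with $\ka=N$. We have
\[
|F(u)-F(w)|\les|r|(1+|u|+|w|)^{p-1},\qquad N^{-1}\px F(w)=F'(w)y.
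\]
By Bernstein's inequality for $P_NF(w)$, H\"older's inequality, and the boundedness of $\cR$,
\begin{equation}\label{eq:nonlin}
\norm{P_NF(u)}_{L^{6/5}_{I'}}\les m(I')^{\frac23}\norm{\eta_N}_{L^6_{I'}}.
\end{equation}

Let $\delta=\ep/2$, and let $0<\theta\le1$ be a constant to be chosen. Divide $I$ into at most $\theta^{-1}N^{1+3\delta}X$ intervals $I'$ with $m(I')\le\theta N^{-1-3\delta}$. Each has length $|I'|\le m(I')\le N^{-1}$. Duhamel's formula, Lemma \ref{lem:lin} and \eqref{eq:nonlin} give
\begin{align*}
\norm{u_N}_{L^6_{I'}}&\les N^{\delta-\frac16}\norm{u_N}_{L^\infty_tL^2_x}+N^{2\delta+\frac23}m(I')^{\frac23}\norm{\eta_N}_{L^6_{I'}}\\
&\le N^{\delta-\frac16}\norm{u_N}_{L^\infty_tL^2_x}+\theta^{\frac23}\norm{\eta_N}_{L^6_{I'}}.
\end{align*}
We sum the sixth powers over $I'$ and obtain
\[
\norm{u_N}_{L^6_I}\les\theta^{-\frac16}X^{\frac16}\omega_N+\theta^{\frac23}\norm{\eta_N}_{L^6_I}.
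\]
The number $A=\sup_N\omega_N^{-1}\norm{u_N}_{L^6_I}$ is finite, since $u$ is smooth and $\omega_N\ge\omega_1N^{-1}$. By Lemma \ref{lem:K}(c) and \eqref{eq:env}, $\norm{\eta_N}_{L^6_I}\les A\omega_N$. Thus $A\les\theta^{-1/6}X^{1/6}+\theta^{2/3}A$, and a small $\theta$ gives the claim.
\end{proof}

\section{Energy estimates}\label{sec:energy}

Let $u$ be a smooth solution. Since the mass is conserved, and $\int u\cR u$ is conserved by the linear flow,
\begin{equation}\label{eq:dK}
\frac d{dt}K_\ka(u)^2=-2\int w\,\px F(u)=2\ka\int yF(u).
\end{equation}
We define the corrected energy
\begin{equation}\label{eq:E}
\begin{gathered}
E_\ka(u)=K_\ka(u)^2+2\ka^{-2}\int G(w,y),\\
G(w,y)=\Phi(w)+\frac16y^2F'(w)-\frac1{72}y^4F'''(w).
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:energy}
Let $I=[t_0,t_1]$ with $|I|\le1$, and suppose that
\[
\frac5{q_1}+\frac{p-4}{q_0}\le1,\qquad \frac3{q_2}+\frac{2p-3}{q_0}\le1.
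\]
Put $U=1+\norm u_{L^{q_0}_I}$. Then
\begin{equation}\label{eq:dE}
|E_\ka(u(t_1))-E_\ka(u(t_0))|\les\ka\norm{\eta_\ka}_{L^{q_1}_I}^5U^{p-4}+\ka^{-1}\norm{\eta_\ka}_{L^{q_2}_I}^3U^{2p-3}.
\end{equation}
\end{lemma}

\begin{proof}
In this proof $F,F',\dots$ are evaluated at $w$ unless the argument is shown. We have $Dw=y$, $Dy=r$, and
\[
\pt w=-\ka^3Dr+\ka D\cR F(u),\qquad \pt y=D\pt w.
\]
Together with \eqref{eq:dK} this gives $\frac d{dt}E_\ka=2\ka A_1+2\ka^{-1}A_2$, where
\[
A_1=\int yF(u)-\int(G_w-DG_y)Dr,\qquad A_2=\int(G_wD+G_yD^2)\cR F(u).
\]

\emph{The term $A_1$.} We use $DG_y=yG_{wy}+rG_{yy}$ and integrate by parts to remove $Dr$. For any function $G(w,y)$ this yields
\[
-\int(G_w-DG_y)Dr=\int yr(G_{ww}-yG_{wwy})-\frac32yr^2G_{wyy}-\frac12r^3G_{yyy}.
\]
For the function $G$ in \eqref{eq:E}, the integrand on the right is
\[
yrF'-\frac12yr^2F''+\frac16yr^3F'''-\frac16y^3rF'''+\frac14y^3r^2F^{(4)}+\frac1{24}y^5rF^{(5)}.
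\]
On the other hand, $yF(u)=y\sum_m(-r)^mF^{(m)}/m!$. The term $m=0$ is a total derivative, and the terms $m=1,2,3$ cancel the first three terms above. Also $\int y^3rF'''=-\frac14\int y^5F^{(4)}$. Hence
\[
A_1=\int y\sum_{m\ge4}\frac{(-r)^m}{m!}F^{(m)}+\frac1{24}y^5F^{(4)}+\frac14y^3r^2F^{(4)}+\frac1{24}y^5rF^{(5)}.
\]
Let $V=1+|w|+\eta_\ka$, so that $\norm V_{L^{q_0}_I}\les U$. The last integrand is $O(\eta_\ka^5V^{p-4})$, and H\"older's inequality gives the first term in \eqref{eq:dE}.

\emph{The term $A_2$.} Since $D^2F(w)=rF'+y^2F''$, we can write
\[
F(u)=(1-D^2)F(w)+\beta,\qquad \beta=y^2F''+\sum_{m\ge2}\frac{(-r)^m}{m!}F^{(m)}=O(\eta_\ka^2V^{p-2}).
\]
Thus $\cR F(u)=F(w)+\cR\beta$. The contribution of $F(w)$ to $A_2$ is
\[
\int G_w\,yF'+G_y(rF'+y^2F'').
\]
The only terms here with fewer than three factors from $\{y,r\}$ are
\[
\int yFF'=0\qquad\text{and}\qquad\frac13\int yr(F')^2=-\frac13\int y^3F'F''.
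\]
So this contribution is $O(\int\eta_\ka^3V^{2p-3})$. After one integration by parts, the contribution of $\cR\beta$ is
\[
\int-yF'\,\cR\beta+(G_w-F)\,D\cR\beta+G_y\,D^2\cR\beta.
\]
The factors $yF'$, $G_w-F$ and $G_y$ are all $O(\eta_\ka V^{p-1})$. H\"older's inequality and the boundedness of $\cR$, $D\cR$, $D^2\cR$ give the second term in \eqref{eq:dE}.
\end{proof}

In the next two propositions $u$ is a smooth solution on $[0,T]$ such that
\begin{equation}\label{eq:boot}
\norm{u(t)}_{L^2}\le2R,\qquad K_N(u(t))\le2RN^{-s}\quad\text{for all }N\ge N_0,\ t\in[0,T].
\end{equation}
Implicit constants may now depend on $R$, but not on $u$, $T$ or $N_0$. We write
\[
\Delta_\ka=\ka^{2s}\sup_{0\le t\le T}|K_\ka(u(t))^2-K_\ka(u(0))^2|.
\]

\begin{proposition}\label{prop:local}
Let $s_p<s<\frac12$ and $T\le1$, and assume \eqref{eq:boot} with $N_0=1$. There are $\delta>0$ and $q_0>2p$, depending only on $s$ and $p$, such that
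\begin{equation}\label{eq:local}
\Delta_\ka\les T^\delta\ka^{-\delta},\qquad \norm u_{L^{q_0}_{[0,T]}}+\norm u_{L^{p-2}_tL^\infty_x}\les1.
\end{equation}
\end{proposition}

\begin{proof}
Put $\sigma=\frac12-s$, so that $0<\sigma<\min\{\frac16,\frac1{p-1}\}$. Let $\ep>0$ be small and $\frac1{q_0}=\frac\sigma3+\ep$. Then $q_0>\max\{6,3(p-1)\}\ge2p$.

Proposition \ref{prop:str} applies with $\omega_N=CN^{\ep-s}$. Summing over $N$ we get $\norm u_{L^{q_0}}\les X^{1/q_0}$. Hence $X\les X^{3(p-1)/(2q_0)}$, and so $X\les1$. The second estimate in \eqref{eq:str}, with $q=\max\{6,p-2\}$, is summable in $N$ because $\sigma<2/q$. This proves the bounds on $u$ in \eqref{eq:local}. By Lemma \ref{lem:K}(c),
\[
\norm{\eta_\ka}_{L^q}\les\ka^{\sigma-\frac3q+\ep},\qquad 6\le q\le q_0.
\]

We apply Lemma \ref{lem:energy} with
\[
\frac1{q_1}=\min\Big\{\frac16,\frac15\Big(1-\frac{p-4}{q_0}\Big)\Big\},\qquad
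\frac1{q_2}=\min\Big\{\frac16,\frac13\Big(1-\frac{2p-3}{q_0}\Big)\Big\}.
\]
Both exponents lie in $[6,q_0]$, as $q_0>2p$. We find
\[
\ka^{2s}|E_\ka(u(t))-E_\ka(u(0))|\les\ka^{C\ep}\big(\ka^{1-3s}+\ka^{(p-1)\sigma-1}+\ka^{\sigma-\frac32}+\ka^{2(p-1)\sigma-3}\big).
\]

To estimate the correction, we use Bernstein's inequality at a fixed time:
\[
\norm w_{L^{p+1}}+\norm y_{L^{p+1}}\les\sum_N\min\{1,\ka/N\}N^{\sigma-\frac1{p+1}}\les\ka^{(\sigma-\frac1{p+1})_++\ep}.
\]
Since $G$ has degree at most $p+1$, it follows that
\[
\ka^{2s}|E_\ka-K_\ka^2|\les\ka^{C\ep}\big(\ka^{-1-2\sigma}+\ka^{(p-1)\sigma-2}\big).
\]
For small $\ep$ all of these exponents are negative. Therefore $\Delta_\ka\les\ka^{-\delta_0}$ for some $\delta_0>0$.

Finally, \eqref{eq:dK} and the bound for $F(u)$ in $L^2_{[0,T]}$ give $\Delta_\ka\les\ka^2T^{1/2}$. A suitable geometric mean of the two bounds is the first estimate in \eqref{eq:local}.
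\end{proof}

On long time intervals we will have \eqref{eq:boot} only for large $N_0$. At lower frequencies we must then rely on the mass.

\begin{proposition}\label{prop:global}
Let $p=4$, $\frac13<s<\frac12$ and $\ep>0$, and assume \eqref{eq:boot} for some $T$ and $N_0$. Then
\[
\Delta_\ka\les\ka^{-\frac14}+(1+T)\ka^{1-3s+\ep}\qquad\text{for all }\ka\ge N_0.
\]
\end{proposition}

\begin{proof}
Fix $\ka\ge N_0$ and an interval $I\subset[0,T]$ with $|I|\le1$. We may take $\ep$ small. Lemma \ref{lem:K}(a) and \eqref{eq:boot} give
\begin{equation}\label{eq:profile}
\norm{u_N(t)}_{L^2}\les1,\qquad \norm{u_N(t)}_{L^2}\les N^{-s}\max\{1,\ka/N\}^{1-s}.
\end{equation}
In particular $\norm{u_N(t)}_{L^2}\les(\ka/N)^a$ for $0\le a\le s$. So Proposition \ref{prop:str} applies with $\omega_N=C\ka^aN^{\ep-a}$ whenever $2\ep\le a\le s$.

Take first $a=2\ep$. Then $\norm u_{L^6_I}\les X^{1/6}\ka^{2\ep}$, and
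\[
X\les1+\norm u_{L^6_I}^{9/2}\les X^{\frac34}\ka^{9\ep}.
\]
Hence $X\les\ka^{36\ep}$. Next take $a=\frac15+2\ep$, which gives $\norm u_{L^{10}_I}\les\ka^{\frac15+C\ep}$. Lastly, the sequence $\omega_N=CN^{\ep-s}\max\{1,\ka/N\}^{1-s}$ is also an $\ep$-envelope. With Lemma \ref{lem:K}(c) and \eqref{eq:env} it gives $\norm{\eta_\ka}_{L^6_I}\les\ka^{-s+C\ep}$.

Now use Lemma \ref{lem:energy} with $q_0=10$ and $q_1=q_2=6$. The variation of $\ka^{2s}E_\ka$ on $I$ is
\[
\les\ka^{C\ep}(\ka^{1-3s}+\ka^{-s})\les\ka^{1-3s+C\ep}.
\]
We add these bounds over at most $1+T$ intervals.

The correction enters only at the two end times. The functions $w$ and $y$ are bounded in $L^2$, and $\norm{w_x}_{L^2}+\norm{y_x}_{L^2}\les\ka K_\ka\les\ka^{1-s}$. The inequality $\norm f_{L^5}^5\les\norm f_{L^2}^{7/2}\norm f_{H^1}^{3/2}$ gives
\[
\ka^{2s}|E_\ka-K_\ka^2|\les\ka^{2s-2+\frac32(1-s)}\le\ka^{-\frac14}.
\]
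Renaming $\ep$ completes the proof.
\end{proof}

\section{Proofs of Theorem \ref{thm:main} and Theorem \ref{thm:quartic}(a)}\label{sec:main}

By the symmetry $(t,x)\mapsto(-t,-x)$ it is enough to consider $t\ge0$. For smooth $u$, the quantity $\sup_{N\ge N_0}N^sK_N(u(t))$ is continuous in $t$. If $u_0\in B_R$, it is at most $R$ at $t=0$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
(a) Choose $T=T(R)\le1$ so small that \eqref{eq:local} implies $\sum_\ka\Delta_\ka\le R^2$. As long as $t\le T$ and \eqref{eq:boot} holds with $N_0=1$, we have
\[
K_N(u(t))^2\le2R^2N^{-2s},\qquad \norm{u(t)}_{H^s}\les R,
\]
the latter by Lemma \ref{lem:K}(b). The first bound improves \eqref{eq:boot}. The second allows us to continue the solution, by Proposition \ref{prop:smooth}. So both bounds, and also \eqref{eq:local}, hold on all of $[0,T]$.

(b) Let $u^k=S(u_{0,k})$. By \eqref{eq:local},
\[
\sup_{0\le t\le T}\sum_{\ka\ge N}\ka^{2s}K_\ka(u^k(t))^2\le\sum_{\ka\ge N}\ka^{2s}K_\ka(u_{0,k})^2+C(R)N^{-\delta}.
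\]
The data form a precompact subset of $H^s$, so the right side tends to zero as $N\to\infty$, uniformly in $k$. By Lemma \ref{lem:K}(b), the high frequencies of $u^k$ are uniformly small in $C([0,T];H^s)$. Each Fourier coefficient of $u^k$ is equicontinuous in $t$, because $F(u^k)$ is bounded in $L^2_{[0,T]}$.

By the Arzel\`a--Ascoli theorem, a subsequence converges in $C([0,T];H^s)$. It is bounded in $L^{q_0}_{[0,T]}$ with $q_0>2p$, so it also converges in $L^{2p}_{[0,T]}$. We can therefore pass to the limit in the equation.

(c) We first prove continuity at smooth data, by the usual weak--strong argument. Let $u_0\in B_R\cap H^\infty$ and $v=S(u_0)$. With $u^k$ as in (b), let $d=u^k-v$. Then
\begin{align*}
\frac12\frac d{dt}\norm d_{L^2}^2&=-\int d_x\big(F(v+d)-F(v)\big)\\
&=\int v_x\big(F(v+d)-F(v)-F'(v)d\big)\le C_v(1+\norm{u^k}_{L^\infty})^{p-2}\norm d_{L^2}^2.
\end{align*}
For the second equality we used $\int\px[\Phi(v+d)-\Phi(v)-F(v)d]=0$. By \eqref{eq:local} and Gronwall's inequality, $u^k\to v$ in $C([0,T];L^2)$. The compactness in (b) upgrades this to convergence in $C([0,T];H^s)$.

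For $\phi\in B_R$ define
\[
\operatorname{osc}(\phi)=\inf_{\rho>0}\operatorname{diam}\{S(\psi):\psi\in B_R\cap H^\infty,\ \norm{\psi-\phi}_{H^s}<\rho\},
\]
where the diameter is taken in $C([-T,T];H^s)$. The sets $\{\operatorname{osc}<1/m\}$ are open, so $\mathcal G=\{\operatorname{osc}=0\}$ is a $G_\delta$ set. We have just shown that it contains the dense set $B_R\cap H^\infty$. For $\phi\in\mathcal G$ the limit of $S(\psi)$ as $\psi\to\phi$ exists, and this limit is a continuous function on $\mathcal G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quartic}(a)]
Smooth solutions are global, by Proposition \ref{prop:smooth} with $s=0$. Given $T$ and $0<\ep<3s-1$, Proposition \ref{prop:global} lets us choose
\[
N_0\le C(R,\ep)(1+T)^{\frac1{3s-1-\ep}}
\]
such that \eqref{eq:boot}, on any subinterval $[0,T']$, implies $\sum_{\ka\ge N_0}\Delta_\ka\le R^2$ there. As before, a continuity argument shows that \eqref{eq:boot} holds on $[0,T]$.

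For $\ka<N_0$, Lemma \ref{lem:K}(a) gives $K_\ka(u(t))\les\min\{1,N_0^{1-s}/\ka\}$. Consequently
\[
\norm{u(t)}_{H^s}^2\les1+\sum_{\ka<N_0}\ka^{2s}\min\{1,N_0^{2-2s}\ka^{-2}\}\les N_0^{2s(1-s)}.
\]
This is \eqref{eq:growth}. With this bound, $[-T,T]$ is covered by finitely many intervals on which the proof of Theorem \ref{thm:main} applies. This gives parts (b) and (c) on $[-T,T]$. A diagonal argument gives a solution on $\R$.
\end{proof}

\section{Proof of Theorem \ref{thm:quartic}(b)}\label{sec:infl}

In this section $F(u)=u^4$, $0<s<\frac13$, and $q=1+2s\in(1,\frac53)$. We first construct a finite set of frequencies whose resonances are known exactly. We then solve the resonant system on this set, and finally we return to the equation.

\subsection{The frequencies}
Let $\mathcal V\subset\R^5$ be defined by
\[
z_1+z_2+z_3=z_4+z_5,\qquad z_1^3+z_2^3+z_3^3=z_4^3+z_5^3.
\]
For small $\mu>0$ it contains the point
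\[
z^*=\Big(1+d,\ 1-d,\ \mu,\ 1+\frac\mu2,\ 1+\frac\mu2\Big),\qquad d=\Big(\frac\mu2+\frac{\mu^2}4-\frac{\mu^3}8\Big)^{1/2}.
\]
If $|z-z^*|\le\mu^3$, Taylor expansion gives
\[
z_1^q+z_2^q=2+\tfrac12q(q-1)\mu+O(\mu^2),\qquad z_4^q+z_5^q=2+q\mu+O(\mu^2).
\]
Since $q<3$, there is $c_0=c_0(q)>0$ such that, for small $\mu$,
\begin{equation}\label{eq:gain}
\frac{z_1^q+z_2^q}{z_4^q+z_5^q}\le1-c_0\mu,\qquad \frac{z_3^q}{z_4^q+z_5^q}\le\mu^q.
\end{equation}

Fix an integer $J$ and consider words $\mathbf k\in\{1,\dots,5\}^J$. A \emph{gate of stage $j$} is a set of five words that agree outside position $j$, with letters in $\{4,5\}$ before that position and in $\{1,2\}$ after it. The two words with letter $1$ or $2$ at position $j$ are the \emph{inputs} of the gate. The word with letter $3$ is its \emph{pump}, and the other two are its \emph{outputs}. A \emph{mode} is a word that lies in some gate.

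A pump lies in only one gate. Any other mode has a \emph{generation} $g$, the number of its letters in $\{4,5\}$. If $g\ge1$, it is an output of exactly one gate, of stage $g$. If $g<J$, it is an input of exactly one gate, of stage $g+1$.

Given $z^{(1)},\dots,z^{(J)}\in\mathcal V$, we assign to the mode $\mathbf k$ the frequency $\prod_jz^{(j)}_{k_j}$. Let $\Lambda$ be the set of these frequencies. The five frequencies $(n_1,\dots,n_5)$ of a gate form a point of $\mathcal V$. We call $(n_1,n_2,n_3,-n_4,-n_5)$ its \emph{signed frequencies}.

\begin{lemma}\label{lem:freq}
There are rational points $z^{(j)}\in\mathcal V$ with $|z^{(j)}-z^*|\le\mu^3$ such that distinct modes have distinct frequencies and the following holds. If $m_1,\dots,m_4\in\pm\Lambda$ and
\[
m:=\sum m_i\ne0,\qquad m^3=\sum m_i^3,
\]
then, up to order and a common sign, $(m_1,\dots,m_4,-m)$ are the signed frequencies of a gate.
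\end{lemma}

\begin{proof}
Put $\alpha=z_4-z_1$ and $\beta=z_5-z_2$. Then $\mathcal V$ is given by $z_3=\alpha+\beta$ and
\[
\alpha z_1(z_1+\alpha)+\beta z_2(z_2+\beta)=\alpha\beta(\alpha+\beta).
\]
Near $z^*$ the numbers $\alpha$, $\beta$, $\alpha+\beta$ and $2z_1+\alpha$ are nonzero. So $(\alpha,\beta,z_2)$ are analytic coordinates on a small connected neighbourhood $W$ of $z^*$ in $\mathcal V$. For rational $\alpha,\beta$, the equation above is a conic in $(z_1,z_2)$ with the rational point $(\beta,0)$. It is nondegenerate because $(\alpha+\beta)(\alpha^2+3\alpha\beta+\beta^2)\ne0$. Hence rational points are dense in $W$.

Let $\zeta=(z_1,z_2,z_3,-z_4,-z_5)$. In terms of any four of these coordinates, $\mathcal V$ is the zero set of the cubic form $\mathcal C=(\sum\zeta_k)^3-\sum\zeta_k^3$. This form defines a smooth projective surface, so it is irreducible. Therefore a polynomial in those four coordinates that vanishes on $W$ is divisible by $\mathcal C$. In particular no ratio $z_k/z_l$ with $k\ne l$ is constant on $W$. So the frequencies of distinct modes are not proportional as functions on $W^J$.

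There are finitely many choices of four signed modes. For each choice, $m$ and $m^3-\sum m_i^3$ are analytic functions on $W^J$. We pick a rational point of $W^J$ at which the frequencies are distinct, and at which each of these functions that is not identically zero is nonzero. It remains to classify the choices for which $m^3\equiv\sum m_i^3$ and $m\not\equiv0$.

Fix $j$ and write $m_i=c_i\zeta_{k_i}$. Here $\zeta$ refers to $z^{(j)}$, and $c_i\ne0$ depends on the other points. Use four coordinates that include all the $\zeta_{k_i}$. Then, as polynomials in these coordinates,
\begin{equation}\label{eq:cubic}
\Big(\sum c_i\zeta_{k_i}\Big)^3-\sum c_i^3\zeta_{k_i}^3=\nu\,\mathcal C
\end{equation}
for some $\nu$ independent of $\zeta$.

Suppose that the four letters $k_i$ are distinct. Then $c_i^2c_l=\nu$ for all $i\ne l$, so all the $c_i$ are equal. Thus the four words agree outside position $j$. One of the letters $k_i$ is in $\{1,2\}$, which forces all later letters to be in $\{1,2\}$. Another is in $\{4,5\}$, which forces all earlier letters to be in $\{4,5\}$. The words therefore lie in a gate, and the conclusion holds.

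Suppose that the $k_i$ are not distinct. Then the left side of \eqref{eq:cubic} omits a variable, so $\nu=0$. Group the indices $i$ according to the letter $k_i$. The cube in \eqref{eq:cubic} has no mixed terms, so at a generic point exactly one group has $\sum c_i\ne0$. Any other group satisfies $\sum c_i=\sum c_i^3=0$. This is impossible for a group of one or three nonzero numbers. For a group of two, say $m_1=-m_2$, we get $m_3m_4(m_3+m_4)=0$ and hence $m=0$, a contradiction. So all four letters are equal.

If the second case occurred for every $j$, we would have $m_i=\pm m_1$ for all $i$. Then $m=lm_1$ and $\sum m_i^3=lm_1^3$ with $l\in\{\pm2,\pm4\}$. This is impossible since $l^3\ne l$.
\end{proof}

After multiplying by a common denominator we may assume that $\Lambda$ consists of positive integers. From now on we identify modes with their frequencies.

\subsection{The resonant system}
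For a gate $Q$ let $c_Q=24\prod_{n\in Q}n^{1/2}$ and $\la_Q=2\sqrt2\,c_Q$. If $n$ is an input or an output of $Q$, then $c_Q=24\mu^{1/2}n^{5/2}(1+O(\mu^{1/2}))$. So for small $\mu$, independently of $J$,
\begin{equation}\label{eq:rates}
|\la_Q/\la_{Q'}-1|\le\tfrac1{100}\qquad\text{whenever $Q$ and $Q'$ share a mode.}
\end{equation}
Consider the real system
\begin{equation}\label{eq:ode}
\dot b_n=\sum_{Q\ni n}\pm\,c_Q\prod_{m\in Q\setminus\{n\}}b_m,\qquad n\in\Lambda,
\end{equation}
where the sign is $+$ if $n$ is an output of $Q$, and $-$ otherwise. It conserves $\sum nb_n^2$, so its solutions are global.

Let $L$ be large, and put
\[
L_j=10^{-j}L,\qquad \tau_0=0,\qquad \tau_j=L_1+\dots+L_j.
\]
We take positive initial data as follows:
\begin{itemize}
\item $b_n^2=1$ in generation $0$;
\item $b_n^2=2$ for the pumps;
\item $b_n^2=h_Q:=e^{-\la_QL_j}$ for both outputs of each gate $Q$ of stage $j$.
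\end{itemize}
These values are tuned so that all gates of stage $j$ transfer their inputs to their outputs near the time $\tau_j$.

\begin{lemma}\label{lem:ode}
As $L\to\infty$, we have $b_n(\tau_{J+1})^2\ge1-o(1)$ for every mode $n$ of generation $J$.
\end{lemma}

\begin{proof}
In this proof $c,C>0$ depend on $\Lambda$ but not on $L$. Put
\[
I_Q(t)=2c_Q\int_0^t\prod_{n\in Q}b_n,\qquad Y_Q=h_Q+I_Q,\qquad Z_Q=1-I_Q.
\]
The pump of $Q$ has $b^2=2-I_Q$. A mode that is an output of $Q^-$ and an input of $Q^+$ has
\begin{equation}\label{eq:balance}
b^2=Y_{Q^-}-I_{Q^+}=Z_{Q^+}-Z_{Q^-}+h_{Q^-}.
\end{equation}
In this situation we call $Q^-$ a \emph{parent} of $Q^+$, and $Q^+$ a \emph{child} of $Q^-$. Formula \eqref{eq:balance} also holds in generations $0$ and $J$, if we set $Y=1$, $Z=h=0$ for a missing parent and $I=0$ for a missing child.

We work on the largest interval $[0,t^*)\subset[0,\tau_{J+1}]$ on which all $b_n$ and all $Z_Q$ are positive. There each $I_Q$ increases, $0\le I_Q<1$, and
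\begin{equation}\label{eq:Idot}
\dot I_Q=\la_Q\sqrt{1-I_Q/2}\;b_1b_2\,b_4b_5.
\end{equation}
Here $b_1,b_2$ are the inputs of $Q$ and $b_4,b_5$ are its outputs. Let $Q$ have stage $j$, and define the nondecreasing function
\[
\hat Y_Q(t)=\exp\big(-\la_Q\min\{L_j,(\tau_j-t)_+\}\big).
\]
We write $Z_*$ and $h_*$ for the maxima of $Z$ and $h$ over the parents of $Q$. We write $I_*$ for the maximum of $I$ over its children. Note that $t-\tau_j\le L_j/9$ throughout.

\smallskip
\emph{Step 1: $Y_Q\le C\hat Y_Q$.} We use induction on $j$. If $P,P'$ are the parents of $Q$, then \eqref{eq:balance} and \eqref{eq:Idot} give $\dot Y_Q\le\la_Q\sqrt{Y_PY_{P'}}\,Y_Q$. The induction hypothesis and the bound $Y_P\le1+h_P$ give
\[
\int_0^t\sqrt{Y_PY_{P'}}\le C+(t-\tau_{j-1})_+.
\]
Hence $Y_Q\le Ch_Qe^{\la_Q(t-\tau_{j-1})_+}$. Since also $Y_Q\le2$, the claim follows.

\smallskip
\emph{Step 2: $Z_Q\ge ce^{-\la_Q(t-\tau_j)_+}$.} We have $-\dot Z_Q\le\la_Q(Z_Q+h_*)Y_Q$. By Step 1 and the bound $Y_Q\le1+h_Q$, we also have $\int_0^tY_Q\le C+(t-\tau_j)_+$. So $Z_Q+h_*\ge ce^{-\la_Q(t-\tau_j)_+}$. By \eqref{eq:rates}, $h_*\le e^{-9\la_QL_j}$, which is negligible in comparison.

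\smallskip
\emph{Step 3: $I_*\le e^{-cL}\hat Y_Q$ for $t\le\tau_j$.} Let $Q^+$ be a child of $Q$, and let $Q'$ be its other parent. For $t\le\tau_j$, Step 1 and \eqref{eq:rates} give
\[
\dot I_{Q^+}\le C\sqrt{\hat Y_Q\hat Y_{Q'}}\,\hat Y_{Q^+}
\le C\hat Y_Q\exp\big(\tfrac1{100}\la_{Q^+}L_j-\tfrac1{10}\la_{Q^+}L_j\big).
\]
We integrate and use that $\hat Y_Q$ is nondecreasing.

\smallskip
\emph{Step 4.} We prove by induction on $j$ that
\begin{equation}\label{eq:lower}
Y_Q\ge c\hat Y_Q,\qquad Z_Q\le C\exp\big(-\tfrac12\la_Q\min\{(t-\tau_j)_+,L_{j+1}\}\big).
\end{equation}
The induction hypothesis, Step 2 and \eqref{eq:rates} show that for every parent $P$ of $Q$,
\begin{equation}\label{eq:ratio}
Z_P/Z_Q\le C\exp\big(-\tfrac13\la_P\min\{t-\tau_{j-1},L_j\}\big)\qquad\text{for }t\ge\tau_{j-1}.
\end{equation}

For $t\le\tau_{j-1}$ the first bound in \eqref{eq:lower} is trivial. On $[\tau_{j-1},\tau_j]$ let $\varphi=(1-2I_Q-Z_*)_+$. By \eqref{eq:balance} and \eqref{eq:Idot},
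\[
\dot Y_Q\ge\la_Q\varphi\,(Y_Q-I_*).
\]
Step 1 and the induction hypothesis show that the integral of $1-\varphi$ over this interval is at most $C$. With Step 3 we obtain
\[
Y_Q\ge c\hat Y_Q-CLe^{-cL}\hat Y_Q.
\]
This gives the first bound up to time $\tau_j$, and after that it follows by monotonicity.

On $[\tau_j,\tau_{j+1}]$, \eqref{eq:ratio} gives $b_1b_2\ge Z_Q-Z_*\ge\frac9{10}Z_Q$. Therefore
\[
-\dot Z_Q\ge\tfrac12\la_QZ_Q\,(Y_Q-I_*).
\]
By Step 1, the integral of $I_*$ over this interval is at most $C$. Using $Y_Q\ge c$, we first get $Z_Q\le Ce^{-c(t-\tau_j)}$, so the integral of $Z_Q$ is also at most $C$. Using now $Y_Q\ge1-Z_Q$, we get $Z_Q\le Ce^{-\la_Q(t-\tau_j)/2}$. Since $Z_Q$ is decreasing and at most $1$, this proves the second bound in \eqref{eq:lower}.

\smallskip
\emph{Step 5: conclusion.} Consider an output of $Q$ that is an input of $Q^+$. We bound its amplitude from below using \eqref{eq:balance}.
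\begin{itemize}
\item For $t\le\tau_j$, Steps 3 and 4 give $b^2\ge c\hat Y_Q$.
\item For $\tau_j\le t\le\tau_j+\frac12L_{j+1}$, Steps 1 and 4 give $b^2\ge c-Ce^{-cL}$.
\item For later times, \eqref{eq:ratio} applied to $Q^+$ gives $b^2\ge\frac12Z_{Q^+}$.
\end{itemize}
The remaining modes have $b^2=Z_Q$, $b^2=Y_Q$ or $b^2=2-I_Q$. Together with Step 2, this shows that for large $L$ all $b_n$ and all $Z_Q$ are still positive at $t^*$. Hence $t^*=\tau_{J+1}$. For a gate $Q$ of stage $J$, \eqref{eq:lower} now gives $Y_Q(\tau_{J+1})\ge1-Ce^{-cL}$.
\end{proof}

Put $\tau=\tau_{J+1}$. We compare the weighted sums at times $0$ and $\tau$. Up to the common normalizing factor, $\sum n^q$ over generation $g$ equals
\[
\prod_{j\le g}\big((z_4^{(j)})^q+(z_5^{(j)})^q\big)\prod_{j>g}\big((z_1^{(j)})^q+(z_2^{(j)})^q\big).
\]
The sum over the pumps of stage $g$ is the same product with its $g$th factor replaced by $(z_3^{(g)})^q$. So \eqref{eq:gain} and Lemma \ref{lem:ode} give
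\begin{equation}\label{eq:amplify}
\begin{split}
\limsup_{L\to\infty}\frac{\sum n^qb_n(0)^2}{\sum n^qb_n(\tau)^2}
&\le(1-c_0\mu)^J+2\mu^q\sum_{g=1}^J(1-c_0\mu)^{J-g}\\
&\le(1-c_0\mu)^J+\frac{2\mu^{2s}}{c_0}.
\end{split}
\end{equation}
Since $s>0$, we can make this as small as we wish by choosing first $\mu$ and then $J$.

\subsection{Return to the equation}
Fix $\Lambda$, a solution $b$ of \eqref{eq:ode}, and $\tau$. For $\nu>0$ put
\[
U_0(t,x)=2\sum_{n\in\Lambda}\sqrt n\,b_n(\nu t)\sin(nx+n^3t).
\]
The following averaging lemma is proved in the appendix.

\begin{lemma}\label{lem:avg}
For small $\nu$ there is a smooth real solution $U$, of mean zero, to $\pt U+\px^3U=\nu\px(U^4)$, such that
\[
\norm{U(t)-U_0(t)}_{H^2}\le C\nu\qquad\text{for }0\le t\le\tau/\nu.
\]
The constant $C$ does not depend on $\nu$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:quartic}(b)]
We have $\norm{U_0(t)}_{\dot H^s}^2=4\pi\sum n^qb_n(\nu t)^2$. By \eqref{eq:amplify} we can fix $\mu$, $J$, $L$ and a number $A>0$ such that, for every $\nu$,
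\[
A\norm{U_0(0)}_{\dot H^s}=\ep/4,\qquad A\norm{U_0(\tau/\nu)}_{\dot H^s}\ge2/\ep.
\]
For large $N$ let $\nu=A^3N^{-2-3s}$, and take $U$ from Lemma \ref{lem:avg}. Then
\[
u(t,x)=AN^{-s}U(N^3t,Nx)
\]
solves the quartic equation, has mean zero, and satisfies $\norm{u(t)}_{\dot H^s}=A\norm{U(N^3t)}_{\dot H^s}$. For large $N$ we therefore have $\norm{u(0)}_{H^s}<\ep$ and $\norm{u(t_N)}_{H^s}>\ep^{-1}$, where
\[
t_N=\frac{\tau}{\nu N^3}=\tau A^{-3}N^{3s-1}.
\]
Since $s<\frac13$, this time tends to zero as $N\to\infty$.
\end{proof}

\appendix
\section{Three standard arguments}

\begin{proof}[Proof of Proposition \ref{prop:smooth}]
The classical energy method gives a unique smooth solution, which persists while its $H^2$ norm stays bounded; see \cite{Kato,St}. Let $\sigma=\frac12-s$. Sobolev embedding and interpolation give
\[
\norm u_{L^{p+1}}\les\norm u_{H^s}^{1-\theta}\norm u_{H^1}^\theta,\qquad\theta=\frac{(\sigma-\frac1{p+1})_+}{1-s}.
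\]
Here $(p+1)\theta<2$, because $(p-1)\sigma<2$. So the $H^s$ bound and the conservation of the Hamiltonian give an $H^1$ bound.

A direct computation shows that
\[
\frac d{dt}\int u_{xx}^2+\frac53F'(u)u_x^2=\int\frac53F'(u)F''(u)u_x^3-\frac1{12}F^{(4)}(u)u_x^5.
\]
Given the $H^1$ bound, the right side is $O(1+\norm{u_{xx}}_{L^2}^{3/2})$. Hence the $H^2$ norm stays bounded.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:lin}]
We use \cite[Theorem 2.2]{BD}, in the following form. Let $\Gamma$ be a compact $C^2$ arc in the plane with nonvanishing curvature. Let $\Xi\subset\Gamma$ be $N^{-1}$-separated, and let $B$ be a disc of radius $\gtrsim N^2$. Then
\[
\Big(\frac1{|B|}\int_B\Big|\sum_{\xi\in\Xi}a_\xi e^{i\xi\cdot z}\Big|^6dz\Big)^{1/6}\les_\delta N^\delta\norm a_{\ell^2}.
\]
Apply this to the points $(n/N,n^3/N^3)$ with $N/2\le n\le2N$, and to $z=(Nx,N^3t)$. The rectangle $|x|\le\pi N$, $|t|\le N^{-1}$ corresponds to a rectangle with sides comparable to $N^2$. By periodicity in $x$, the average of $|e^{-t\px^3}\Pi_Nf|^6$ over $[-N^{-1},N^{-1}]\times\T$ is $\les N^{6\delta}\norm f_{L^2}^6$. Negative frequencies are treated by conjugation. This proves \eqref{eq:hom}.

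By duality, \eqref{eq:inhom} holds with the integral taken over all of $I$. The Christ--Kiselev lemma \cite{ChK} allows us to restrict the integral to $t'\le t$, since $\frac65<6$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:avg}]
Write $U_0=\sum_{n\in\pm\Lambda}a_n(\nu t)e^{i(nx+n^3t)}$, where $a_n=-i\operatorname{sgn}(n)|n|^{1/2}b_{|n|}$. The function $\px(U_0^4)$ is a finite sum of terms $g_{n,l}(\nu t)e^{i(nx+lt)}$, with $n\ne0$ and $l\in\Z$.

By Lemma \ref{lem:freq}, the terms with $l=n^3$ come only from gates, and each gate contributes $4!=24$ equal terms. For an output, the product of the four amplitudes carries the phase $(-i)^3i=-1$. For an input or a pump, it carries the phase $(-i)^2i^2=1$. Thus \eqref{eq:ode} says exactly that $\dot a_n=g_{n,n^3}$ for $n\in\pm\Lambda$, and $g_{n,n^3}=0$ for all other $n$.

It follows that the real, mean-zero trigonometric polynomial
\[
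V=U_0+\nu\sum_{l\ne n^3}\frac{g_{n,l}(\nu t)}{i(l-n^3)}e^{i(nx+lt)}
\]
satisfies $\pt V+\px^3V-\nu\px(V^4)=O(\nu^2)$ for $0\le t\le\tau/\nu$. The error is measured in any fixed Sobolev norm.

Let $U$ be the smooth solution with $U(0)=V(0)$, and let $d=U-V$. We estimate $d$ in $H^2$. The only term with three derivatives on $d$ is
\[
4\nu\int U^3d_{xxx}d_{xx}=-6\nu\int U^2U_xd_{xx}^2.
\]
So, as long as $\norm d_{H^2}\le1$,
\[
\frac d{dt}\norm d_{H^2}^2\le C\nu\norm d_{H^2}^2+C\nu^2\norm d_{H^2}.
\]
Gronwall's inequality gives $\norm d_{H^2}\le C\nu$ up to time $\tau/\nu$.
\end{proof}

\end{document}
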